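\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\pagestyle{plain}

\title{A short proof of K-stability for constant scalar curvature polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a K\"ahler metric of constant scalar curvature forces K-stability of its polarization, with no restriction on automorphisms. This is the theorem of Mabuchi and Berman--Darvas--Lu. Our analytic tools are two terms of the Bergman kernel expansion and the Fredholm alternative for the Lichnerowicz operator.
\end{abstract}
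\maketitle

\section{Introduction}

The conjecture of Yau, Tian \cite{T2} and Donaldson \cite{D1} compares canonical metrics on a polarized algebraic manifold $(M,L)$ with its algebraic stability. We are concerned here with the direction leading from a metric to stability; for the present state of the converse, see \cite{TZ}. As in \cite{M}, we say K-stable for what is now usually called K-polystable.

Suppose that $c_1(L)_{\R}$ contains a K\"ahler metric of constant scalar curvature. K-semistability is then due to Chen--Tian \cite{CT} and Donaldson \cite{D2}. Stoppa \cite{S1} obtained K-stability for discrete automorphism groups by means of the Arezzo--Pacard gluing theorem. Mabuchi \cite{M} treated arbitrary automorphism groups, using weighted balanced metrics and the Chow norm. The standard proof today is that of Berman--Darvas--Lu \cite{BDL}. It rests on finite energy pluripotential theory, convexity of the K-energy along weak geodesics \cite{BB}, regularity of its weak minimizers, the properness principle of \cite{DR}, and the asymptotics of the K-energy along geodesic rays. We shall prove the following without any of these results.

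\medskip\noindent
{\bf Main Theorem.}
{\em Assume that $c_1(L)_{\R}$ contains a K\"ahler metric of constant scalar curvature. Then $(M,L)$ is K-stable. More precisely, the Futaki invariant of every test configuration $(\M,\LL)$ satisfies $F_1(\M,\LL)\le 0$. Equality holds if and only if the normalization of $\M$ is a product configuration and $\M$ is normal outside a closed subset of codimension at least two.}

\medskip
The definition of K-stability in \cite{M} predates an observation of Li--Xu \cite{LX} (see also \cite{S2}): even for $\PP^1$ there are non-normal test configurations with $F_1=0$ which are not products. The assertion ``$F_1=0$ only for products'' must therefore be read for normal $\M$, as is now customary. Nothing is lost by this reading, since Main Theorem also settles the equality case for all non-normal $\M$.

The idea is as follows. A test configuration defines a filtration $\F$ of the section ring of $L$. Donaldson \cite{D2} bounds $F_1$ by following a path of Fubini--Study metrics of level $m$. We add to these metrics a few fixed sections taken from $\F$. This perturbation has size $1/m$, exactly the order at which $F_1$ appears, and it gives a sharper bound (Lemma 4.2). If $F_1=0$, we linearize this bound at the metric of constant scalar curvature and separate two convex cones in a finite-dimensional space. The result is a holomorphic vector field whose action $D$ on sections satisfies, in a suitable normalization,
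$$
\langle D\sigma,\sigma\rangle\;\ge\;\kappa\,\|\sigma\|^2
\qquad\text{for all }\sigma\in\F^{\kappa}.
\leqno{(1.1)}
$$
The trace of $D$ nearly equals the total weight of $\F$. A dimension count then identifies $\F$ with the filtration by eigenvalues of $D$, and so the configuration is a product.

The closest earlier argument is that of \cite{D2}: without the added sections, Lemma 4.2 is a form of Donaldson's inequality, of which Dervan \cite{De} gave a twisted version. The strategy of deducing stability from semistability of a perturbed problem is that of \cite{S1}, where it is credited to Donaldson and Sz\'ekelyhidi; Remark 1.7 there suggests perturbing the equation as well. Solving a perturbed equation to first order, modulo holomorphic vector fields, is familiar from \cite{BM} and \cite{BB}. The filtration is Witt Nystr\"om's \cite{WN}, and its weights are compared asymptotically with Toeplitz operators by Finski \cite{Fi}. To our knowledge, the perturbation by sections of $\F$, and the route through (1.1), are new.

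Section 2 recalls K-stability and the filtration. Section 3 states the two analytic facts that we quote, and introduces $D$. In Section 4 we prove the perturbed inequality, and in Section 5 we deduce Main Theorem for normal $\M$. The Appendix deals with non-normal $\M$.

\section{K-stability}

Let $M$ be a connected complex projective manifold of dimension $n\ge1$, let $L$ be ample, and put $T:=\C^*$. A {\it test configuration} consists of a variety $\M$ with a $T$-action, a flat projective morphism $\pi:\M\to\A^1$ which is equivariant for the standard action on the coordinate $z$ of $\A^1$, a relatively ample $T$-linearized line bundle $\LL$, and an isomorphism $(\M_1,\LL_1)\cong(M,L^{\ell})$ for some $\ell\geq 1$. It is a {\it product configuration} if $\M\cong M\times\A^1$ over $\A^1$. The group $T$ may act nontrivially on $M$.

For $m\gg1$, let $N_m$ be the dimension of $H^0(\M_0,\LL_0^m)$, and let $w_m$ be the sum of its $T$-weights. These are polynomials in $m$, of degrees $n$ and at most $n+1$ respectively. The {\it Futaki invariant} $F_1=F_1(\M,\LL)$ is defined by
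$$
\frac{w_m}{mN_m}\;=\;F_0+F_1m^{-1}+O(m^{-2}).
\leqno{(2.1)}
$$

\noindent
{\em Definition $2.2$.} $(M,L)$ is {\it K-stable} if $F_1\le0$ for all test configurations and, among those with $\M$ normal, $F_1=0$ holds exactly for the product configurations.

\medskip
Fix a test configuration. Passing to a power of $\LL$ and twisting its linearization by a character do not change $F_1$. Since $F_0$ is rational, we may thus assume that
$$
F_0=0.
$$
We also rename $L^{\ell}$ as $L$, and put $V_m:=H^0(M,L^m)$.

Over $\A^1\setminus\{0\}$, the action identifies $(\M,\LL)$ with $M\times\C^*$ and the pullback of $L$. Each $s\in V_m$ therefore has a $T$-invariant extension $\bar s$ to this open set. For $\lambda\in\Z$, define
$$
\F^{\lambda}V_m:=\{\,s\in V_m\,;\ z^{-\lambda}\bar s\text{ is regular on }\M\,\}.
$$
The section $z^{-\lambda}\bar s$ has weight $\lambda$, and the weight decomposition reads
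$$
H^0(\M,\LL^m)\;=\;\bigoplus_{\lambda\in\Z}\,\{\,z^{-\lambda}\bar s\,;\ s\in\F^{\lambda}V_m\,\}.
\leqno{(2.3)}
$$
Let $m\gg1$. By Serre vanishing, $H^0(\M_0,\LL_0^m)$ is the quotient of (2.3) by the multiples of $z$. Hence
$$
H^0(\M_0,\LL_0^m)\;=\;\bigoplus_{\lambda\in\Z}\,\F^{\lambda}V_m/\F^{\lambda+1}V_m .
\leqno{(2.4)}
$$
List the weights of this space as $\lambda_1\ge\dots\ge\lambda_{N_m}$, so that $w_m=\sum\lambda_\alpha$. A basis $\{s_\alpha\}$ of $V_m$ is {\it adapted} if each $\F^{\lambda}V_m$ is spanned by those $s_\alpha$ with $\lambda_\alpha\ge\lambda$. By Gram--Schmidt, every Hermitian inner product admits an adapted orthonormal basis. For an adapted basis, the sections
$$
\tilde s_\alpha:=z^{-\lambda_\alpha}\bar s_\alpha
$$
form a $\C[z]$-basis of (2.3). In particular they have no common zero on $\M$. Finally, the section ring of $(\M_0,\LL_0)$ is generated by finitely many weight vectors. So there is a constant $C_0>0$, depending only on the test configuration, with
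$$
|\lambda_\alpha|\le C_0\,m .
\leqno{(2.5)}
$$

\section{The Bergman kernel and holomorphic vector fields}

Put $dd^c:=(\sqrt{-1}/2\pi)\,\partial\bar\partial$. Let $h$ be a Hermitian metric for $L$, locally $h=e^{-\phi}$, with $\omega:=dd^c\phi>0$. In local coordinates we set
$$
g_{i\bar j}:=\phi_{i\bar j},\qquad
\Delta:=g^{i\bar j}\partial_i\partial_{\bar j},\qquad
S:=-\Delta\log\det(g_{i\bar j}).
$$
Thus $S$ is the scalar curvature. Let $d\mu$ be the probability measure proportional to $\omega^n$, and let $\bar S$ be the mean of $S$. We give $V_m$ the inner product $\langle s,s'\rangle:=\int_M(s,s')_h\,d\mu$.

Our first input is the expansion of Tian, Catlin, Zelditch and Lu (\cite{T1}, \cite{C}, \cite{Z}, \cite{Lu}; see also \cite{Sz}, Chapter 7).

\medskip\noindent
{\bf Fact 3.1.} {\em Fix $h$, and let $\{s_\alpha\}$ be an orthonormal basis of $V_m$. Then, in $C^2(M)$ as $m\to\infty$,}
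$$
B_m:=\frac1{N_m}\sum_\alpha|s_\alpha|_h^2\;=\;1+\frac{S-\bar S}{2m}+O(m^{-2}).
$$

For the rest of this section, assume that $S$ is constant. Let $\pp$ be the space of smooth real functions $\theta$ of mean zero for which the vector field $\xi_\theta:=g^{i\bar j}\theta_{\bar j}\,\partial_i$ is holomorphic. Our second input is the classical linearization of the scalar curvature (see \cite{Sz}, Chapter 4).

\medskip\noindent
{\bf Fact 3.2.} {\em For $v\in C^\infty(M,\R)$, the scalar curvature of $\omega+\varepsilon\,dd^cv$ is $\bar S-\varepsilon\Lambda v+O(\varepsilon^2)$. Here the Lichnerowicz operator $\Lambda$ is a self-adjoint elliptic operator on $C^\infty(M,\R)$ with kernel $\R\oplus\pp$. In particular, $\pp$ is finite-dimensional, and the image of $\Lambda$ is the $L^2$-orthogonal complement of $\R\oplus\pp$.}

\medskip
For $\theta\in\pp$, consider the Kostant--Souriau operator
$$
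Ds:=\nabla_{\xi_\theta}s+m\,\theta s,\qquad s\in V_m,
$$
where $\nabla$ is the Chern connection. The next lemma is well known; formula (3.4) is Tuynman's \cite{Tu}.

\medskip\noindent
{\bf Lemma 3.3.} {\em $D$ is a derivation of the ring $\bigoplus V_m$, and is Hermitian on each $V_m$. Moreover $\operatorname{tr}(D|_{V_m})=O(m^{n-1})$, and}
$$
\langle Ds,s\rangle=\int_M\theta\,(m-\Delta)|s|_h^2\,d\mu,\qquad s\in V_m.
\leqno{(3.4)}
$$

\noindent{\em Proof$:$}
Write $\xi=\xi_\theta$. In a local frame, $Ds=\xi(s)+m(\theta-\xi(\phi))s$. The function $\theta-\xi(\phi)$ is holomorphic because $\xi^i\phi_{i\bar j}=\theta_{\bar j}$. Hence $D$ preserves $V_m$ and satisfies the Leibniz rule. We have $(\nabla_\xi s,s)_h=\xi(|s|_h^2)$, and integration by parts gives (3.4). The right-hand side of (3.4) is real, so $D$ is Hermitian. Summing (3.4) over an orthonormal basis, we find
$$
\operatorname{tr}(D|_{V_m})=N_m\int_M(m\theta-\Delta\theta)\,B_m\,d\mu .
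$$
This is $O(m^{n-1})$, since $B_m=1+O(m^{-2})$ and both $\theta$ and $\Delta\theta$ have mean zero.
\qed

\section{Perturbed Fubini--Study metrics and the Futaki invariant}

In this section the scalar curvature need not be constant. An $S^1$-invariant metric on $\LL$ restricts, over $\C^*$, to a path $e^{-\chi_t}$ of metrics for $L$, where
$$
t:=-\log|z|^2\in\R .
$$
A dot denotes $\partial/\partial t$. On a singular space, a function is called smooth and plurisubharmonic if it is locally the restriction of such a function under an embedding in $\C^N$.

We begin with a standard consequence of Stokes' theorem and of the intersection formula for $F_0$ (cf.\ \cite{O}, \cite{W}, \cite{BHJ}).

\medskip\noindent
{\bf Lemma 4.1.} {\em If an $S^1$-invariant metric on $\LL$ has smooth plurisubharmonic local weights, then $\int_M\dot\chi_0\,(dd^c\chi_0)^n\le0$.}

\medskip\noindent{\em Proof$:$}
Glue in the trivial family $M\times(\PP^1\setminus\{0\})$ to obtain $(\overline{\M},\overline{\LL})$ over $\PP^1$. For $m\gg1$, the direct image of $\overline{\LL}^m$ has the frame $\{\tilde s_\alpha\}$ over $\A^1$ and the frame $\{\bar s_\alpha\}$ over $\PP^1\setminus\{0\}$. It is therefore $\bigoplus\mathcal O(\lambda_\alpha)$, and the higher direct images vanish. So the Euler characteristic of $\overline{\LL}^m$ is $w_m+N_m$. This is $O(m^n)$ because $F_0=0$, and Riemann--Roch gives $c_1(\overline{\LL})^{n+1}=0$.

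Reparametrize $\chi_t$ smoothly for $t<0$ so that it is constant for $t\le-1$. The resulting metric extends smoothly to $\overline{\LL}$. Its curvature $\Omega$ satisfies $\int_{\overline{\M}}\Omega^{n+1}=0$, as one sees on a resolution of $\overline{\M}$. Over $\C^*$, with $\omega_t:=dd^c\chi_t$, the form $\Omega^{n+1}/(n+1)$ equals
$$
\Big\{\ddot\chi_t\,\omega_t^n-n\,\tfrac{\sqrt{-1}}{2\pi}\,\partial\dot\chi_t\wedge\bar\partial\dot\chi_t\wedge\omega_t^{n-1}\Big\}
\wedge\frac{\sqrt{-1}\,dz\wedge d\bar z}{2\pi|z|^2}.
$$
The integral over $M$ of the form in braces is $\frac{d}{dt}\int_M\dot\chi_t\,\omega_t^n$, and the last factor pushes forward to $dt$. Since $\Omega\geq0$ for $t\ge0$, we get
$$
(n+1)\int_M\dot\chi_0\,\omega_0^n=\int_{\{t\le0\}}\Omega^{n+1}=-\int_{\{t\ge0\}}\Omega^{n+1}\le0 .
\qquad\qed
$$

The following inequality is the main point of the paper.

\medskip\noindent
{\bf Lemma 4.2.} {\em Let $h$ be any positively curved metric for $L$. Let $\sigma_i\in\F^{\kappa_i}V_{k_i}$, with $k_i\ge1$, be a finite and possibly empty family of sections. Put
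$$
G:=1+\sum_i|\sigma_i|_h^2,\qquad
P:=\frac1G\sum_i\kappa_i|\sigma_i|_h^2,\qquad
K:=\frac1G\sum_ik_i|\sigma_i|_h^2 .
$$
Then for every real number $c$,}
$$
F_1+\int_MP\,d\mu\;\le\;C_0\int_M\Big|\frac{S-\bar S}{2}+K-\Delta\log G-c\,\Big|\,d\mu .
$$

\noindent{\em Proof$:$}
We fix $h$ and the $\sigma_i$, and let $m\to\infty$. Take an adapted orthonormal basis $\{s_\alpha\}$ of $V_m$, and put
$$
u_m:=\frac{\sum\lambda_\alpha|s_\alpha|_h^2}{m\sum|s_\alpha|_h^2}.
$$
By (2.5), $|u_m|\le C_0$. Orthonormality gives $\int_Mu_mB_m\,d\mu=w_m/(mN_m)$. Hence (2.1) and Fact 3.1 yield
$$
m\int_Mu_m\,d\mu\;=\;F_1-\int_Mu_m\,\frac{S-\bar S}{2}\,d\mu+O(m^{-1}).
\leqno{(4.3)}
$$

The sections $\tilde\sigma_i:=z^{-\kappa_i}\bar\sigma_i$ are regular on $\M$. In a local frame of $\LL$, define
$$
\psi:=\frac1m\log\Big(\frac1{N_m}\sum_\alpha|\tilde s_\alpha|^2\Big),\qquad
\chi:=\frac1m\log\Big(e^{m\psi}+\sum_ie^{(m-k_i)\psi}\,|\tilde\sigma_i|^2\Big).
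$$
These are the local weights of two $S^1$-invariant metrics on $\LL$. They are smooth, as the $\tilde s_\alpha$ have no common zero. They are plurisubharmonic once $m\ge\max k_i$, because $\log\sum e^{f_j}$ is plurisubharmonic whenever all the $f_j$ are. The associated paths are
$$
\psi_t=\frac1m\log\Big(\frac1{N_m}\sum_\alpha e^{\lambda_\alpha t}|s_\alpha|^2\Big),\qquad
\chi_t=\psi_t+\frac1m\log\Big(1+\sum_ie^{\kappa_it-k_i\psi_t}|\sigma_i|^2\Big).
$$
Now $\dot\psi_0=u_m$, and $\psi_0=\phi+m^{-1}\log B_m=\phi+O(m^{-2})$ in $C^2$ by Fact 3.1. Therefore $\chi_0=\phi+m^{-1}\log G+O(m^{-2})$ in $C^2$. Uniformly on $M$, we obtain
\begin{align*}
(dd^c\chi_0)^n&=\{1+m^{-1}\Delta\log G+O(m^{-2})\}\,\omega^n,\\
\dot\chi_0&=u_m+m^{-1}(P-u_mK)+O(m^{-2}).
\end{align*}
Lemma 4.1 thus gives
$$
m\int_Mu_m\,d\mu+\int_M(P-u_mK+u_m\Delta\log G)\,d\mu\;\le\;O(m^{-1}).
$$
Substitute (4.3) for the first term. Since (4.3) also shows that $\int_Mu_m\,d\mu=O(m^{-1})$, we may insert the constant $c$ to get
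$$
F_1+\int_MP\,d\mu\;\le\;\int_Mu_m\Big(\frac{S-\bar S}{2}+K-\Delta\log G-c\Big)d\mu+O(m^{-1}).
$$
The lemma follows from $|u_m|\le C_0$ on letting $m\to\infty$.
\qed

\section{Proof of Main Theorem}

Let $h$ now be such that $S$ is constant. Lemma 4.2, with the empty family and $c=0$, gives $F_1\le0$ for every test configuration.

For a product configuration, $\LL$ is a pullback from $M$, so that $(\M_0,\LL_0)\cong(M,L)$. The inverse of the $T$-action on this fiber, together with the standard action on $\A^1$, defines a test configuration with invariant $-F_1$. Both invariants are nonpositive, and so $F_1=0$.

Conversely, assume that $F_1=0$ and that $\M$ is normal. We show in four steps that $\M$ is a product.

\medskip\noindent
{\em Step $1$. There is $\theta\in\pp$ whose operator $D$ satisfies}
$$
\langle D\sigma,\sigma\rangle\ge\kappa\|\sigma\|^2
\qquad\text{for all }k\ge1,\ \kappa\in\Z,\ \sigma\in\F^{\kappa}V_k.
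\leqno{(5.1)}
$$
To a finite family $\sigma_i\in\F^{\kappa_i}V_{k_i}$, we attach
$$
f:=\sum_i(k_i-\Delta)|\sigma_i|_h^2,\qquad a:=\sum_i\kappa_i\|\sigma_i\|^2 .
$$
Let $\bar f$ be the mean of $f$, and let $\Pi f$ be its $L^2$-orthogonal projection to $\pp$. By Fact 3.2, there is a smooth real function $v$ with
$$
\tfrac12\Lambda v=f-\bar f-\Pi f .
$$
For small $\varepsilon>0$, apply Lemma 4.2 to the metric $he^{-\varepsilon v}$, the sections $\sqrt{\varepsilon}\,\sigma_i$, and $c=\varepsilon\bar f$. Recall that $C_0$ does not depend on these choices. The left-hand side is $\varepsilon a+O(\varepsilon^2)$. The function inside the absolute value is
$$
\varepsilon\,(-\tfrac12\Lambda v+f-\bar f\,)+O(\varepsilon^2)\;=\;\varepsilon\,\Pi f+O(\varepsilon^2).
$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we obtain
$$
a\;\le\;C_0\|\Pi f\|_{L^1}\;\le\;C_0\|\Pi f\|_{L^2}.
\leqno{(5.2)}
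$$

Families can be rescaled and concatenated, so the pairs $(\Pi f,a)$ form a convex cone $\Gamma$ in the finite-dimensional space $\pp\times\R$. By (5.2), $\Gamma$ does not meet the open convex cone
$$
U:=\{\,(y,b)\in\pp\times\R\,;\ b>C_0\|y\|_{L^2}\}.
$$
Hence some linear form is positive on $U$ and nonpositive on $\Gamma$. As $(0,1)\in U$, we can scale it to be $(y,b)\mapsto b-\int_M\theta y\,d\mu$ with $\theta\in\pp$. Thus $a\le\int_M\theta f\,d\mu$ for every family. For a family consisting of one section, this is (5.1), by (3.4).

\medskip\noindent
{\em Step $2$. All eigenvalues of $D$ are integers.}
For $m\gg1$, let $\gamma_1\ge\dots\ge\gamma_{N_m}$ be the eigenvalues of $D$ on $V_m$. The space $\F^{\lambda_\alpha}V_m$ has dimension at least $\alpha$, so (5.1) and the min-max principle give
$$
\gamma_\alpha\ge\lambda_\alpha,\qquad \alpha=1,\dots,N_m .
\leqno{(5.3)}
$$
Since $F_0=F_1=0$, we have $w_m=O(m^{n-1})$. Together with Lemma 3.3, this shows that
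$$
\delta_m:=\sum_\alpha(\gamma_\alpha-\lambda_\alpha)=\operatorname{tr}(D|_{V_m})-w_m=O(m^{n-1}).
\leqno{(5.4)}
$$
The $\lambda_\alpha$ are integers, so $\sum_\alpha\dist(\gamma_\alpha,\Z)\le\delta_m$.

Suppose that $D\sigma=\kappa\sigma$ with $0\ne\sigma\in V_k$. Multiplication by $\sigma$ embeds the $\gamma$-eigenspace of $V_m$ in the $(\gamma+\kappa)$-eigenspace of $V_{m+k}$. Summing the inequality
$$
\dist(\kappa,\Z)\le\dist(\gamma_\alpha,\Z)+\dist(\gamma_\alpha+\kappa,\Z)
$$
over $\alpha$, we get $N_m\dist(\kappa,\Z)\le\delta_m+\delta_{m+k}$. Since $N_m$ grows like $m^n$, (5.4) forces $\kappa\in\Z$.

\medskip\noindent
{\em Step $3$. Most eigenvectors lie in the expected part of $\F$.}
Let $V_{m,\lambda}$ be the $\lambda$-eigenspace of $D$ in $V_m$, and put
$$
W_{m,\lambda}:=V_{m,\lambda}\cap\F^{\lambda}V_m,\qquad W_m:=\bigoplus_{\lambda\in\Z}W_{m,\lambda}.
$$
We claim that, for $m\gg1$,
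$$
\dim V_m/W_m\;\le\;\delta_m .
\leqno{(5.5)}
$$
Consider the orthogonal projection from $\F^{\lambda}V_m$ to $\bigoplus_{\gamma>\lambda}V_{m,\gamma}$. An element $s$ of its kernel has $\langle Ds,s\rangle\le\lambda\|s\|^2$, with equality only if $Ds=\lambda s$. By (5.1), equality does hold, so the kernel is $W_{m,\lambda}$. Hence
$$
\dim W_{m,\lambda}\;\ge\;\#\{\alpha\,;\,\lambda_\alpha\ge\lambda\}-\#\{\alpha\,;\,\gamma_\alpha>\lambda\},
$$
or equivalently
$$
\dim V_{m,\lambda}/W_{m,\lambda}\;\le\;\#\{\alpha\,;\,\gamma_\alpha\ge\lambda\}-\#\{\alpha\,;\,\lambda_\alpha\ge\lambda\}.
$$
The sum of the right-hand side over $\lambda\in\Z$ is $\delta_m$, which proves (5.5).

\medskip\noindent
{\em Step $4$. $\M$ is a product.}
For $s=\sum s^{(\lambda)}\in V_m$ with $s^{(\lambda)}\in V_{m,\lambda}$, define a rational section of $\LL^m$ by
$$
\hat s:=\sum_\lambda z^{-\lambda}\,\overline{s^{(\lambda)}}.
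$$
The map $s\mapsto\hat s$ is multiplicative because $D$ is a derivation, and $\hat s$ is regular for $s\in W_m$. By (5.1), $V_{m,\lambda}\cap\F^{\lambda+1}V_m=0$. In view of (2.4), the map
$$
W_m\to H^0(\M_0,\LL_0^m),\qquad s\mapsto\hat s|_{\M_0},
\leqno{(5.6)}
$$
is therefore injective for $m\gg1$.

Let $\sigma\in V_k$, and suppose that $\hat\sigma$ is not regular. As $\M$ is normal, $\hat\sigma$ has a pole along a prime divisor $Z\subset\M_0$. By (5.5), the subspace
$$
W_m':=\{\,s\in W_m\,;\ \sigma s\in W_{m+k}\,\}
$$
has codimension at most $\delta_m+\delta_{m+k}$ in $V_m$. For $s\in W'_m$, both $\hat s$ and $\hat\sigma\hat s$ are regular, so $\hat s$ vanishes on $Z$. By the injectivity of (5.6), the restriction map
$$
H^0(\M_0,\LL_0^m)\to H^0(Z,\LL^m|_Z)
$$
then has rank at most $\delta_m+\delta_{m+k}=O(m^{n-1})$. But this map is surjective for $m\gg1$, and the dimension of its target grows like $m^n$, since $\dim Z=n$. This is a contradiction.

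Thus every $\hat\sigma$ is regular, and so $\bigoplus_{\gamma\ge\lambda}V_{m,\gamma}\subset\F^{\lambda}V_m$. For $m\gg1$, the dimension of the left-hand side is at least that of the right-hand side by (5.3), so the two spaces coincide. An ordered eigenbasis of $D$ is therefore adapted, with $\lambda_\alpha=\gamma_\alpha$. Hence $s\mapsto\hat s$ induces isomorphisms
$$
V_m\otimes\C[z]\;\cong\;H^0(\M,\LL^m),\qquad m\gg1,
$$
which respect products. Taking $\operatorname{Proj}$ over $\C[z]$, we conclude that $\M\cong M\times\A^1$, with $T$ acting on $M$ through the grading defined by $D$.

This proves that $(M,L)$ is K-stable. The equality case for non-normal $\M$ is settled below.

\section{Appendix}

We recall the effect of normalization on $F_1$ (cf.\ \cite{RT}, \cite{BHJ}). Let $\nu:\M'\to\M$ be the normalization. Then $(\M',\nu^*\LL)$ is a test configuration, and we mark its invariants by a prime. The sheaf $\mathcal Q:=\nu_*\mathcal O_{\M'}/\mathcal O_{\M}$ is supported on the non-normal locus of $\M$, which lies in $\M_0$. By (2.3) and Serre vanishing, we have for $m\gg1$
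\begin{align*}
w'_m-w_m&=\sum_\lambda\dim\big(\F'^{\lambda}V_m/\F^{\lambda}V_m\big)\\
&=\dim H^0(\M,\mathcal Q\otimes\LL^m)=b\,m^n+O(m^{n-1}).
\end{align*}
Here $b\ge0$, and $b=0$ exactly when the support of $\mathcal Q$ has codimension at least two in $\M$. Writing $N_m=a_nm^n+O(m^{n-1})$, we obtain
$$
F_1=F_1'-b/a_n .
\leqno{(6.1)}
$$
By Section 5, $F_1'\le0$, with equality exactly when $\M'$ is a product. So $F_1=0$ if and only if $\M'$ is a product and $b=0$. This completes the proof of Main Theorem.
\qed

\medskip
We end with the example of Li--Xu \cite{LX}, which shows that the normalization cannot be omitted from the statement. Choose a basis $s_0,\dots,s_3$ of $H^0(\PP^1,\mathcal O(3))$ such that $(s_0:s_1:s_2)$ parametrizes a nodal cubic. Let $\M$ be the image of
$$
\PP^1\times\A^1\to\PP^3\times\A^1,\qquad
(p,z)\mapsto\big((s_0(p):s_1(p):s_2(p):z\,s_3(p)),\,z\big),
$$
with $\LL=\mathcal O(1)$, and let $T$ scale the last homogeneous coordinate and $z$. The map is a finite immersion which identifies just two points, both over $z=0$. It is therefore the normalization, and $\M$ is non-normal at a single point. By (6.1) we have $F_1=0$, although $\M$ is singular and so is not a product.

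\end{document}
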